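# Fuzzy Datalog± Retains Rewritability and Tractability over Every T-Norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ontology languages for querying data range from DL-Lite, where queries can be rewritten into first-order logic, to guarded and warded existential rules, where they can be answered in polynomial time. Their fuzzy versions attach degrees to facts and combine them by t-norms. Outside the idempotent Gödel t-norm, positive results have been largely confined to finitely many truth values, terminating rule sets, or queries that bound each atom separately. In particular, Pasi and Peñaloza left conjunctive query answering in fuzzy DL-Lite unresolved for the Łukasiewicz and product t-norms. We solve this problem in much greater generality. For the standard decidable classes of existential rules, the degree of an answer is the maximum of finitely many computable expressions that do not depend on the t-norms. Linear, sticky and Horn DL-Lite ontologies admit first-order rewritings. Frontier-guarded and warded ontologies need polynomially many operations on degrees. For DL-Lite, data complexity is in AC⁰ under Łukasiewicz semantics and TC⁰-complete under product semantics.

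## 1 Introduction

*Ontology-mediated query answering* asks for the answers to a database query that follow from the data together with background knowledge. The knowledge is commonly given by description logic axioms or by *existential rules*. The problem is undecidable in general, and the *Datalog±* family collects syntactic restrictions that make it feasible. DL-Lite [9], linear rules [7] and sticky rules [8] allow rewriting into unions of conjunctive queries. Guarded [7], frontier-guarded [3] and warded rules [2] have polynomial data complexity.

Much less is known when facts hold to a degree in $[0,1]$ and conjunction is a t-norm. Pasi and Peñaloza [20] answer conjunctive queries over graded DL-Lite ontologies under the Gödel t-norm. For other t-norms they treat special cases, as well as queries with a separate threshold on each atom over ontologies assumed to be consistent. They leave the general problem unresolved. Lanzinger, Sferrazza, Wałęga and Gottlob [17] introduce existential rules over arbitrary t-norms and prove tractability for Datalog and for weakly acyclic programs. Their method relies on a finite chase, which none of the classes above guarantees.

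The difficulty is that repetition matters. Classical algorithms terminate by merging equal atoms and by cutting the chase where a pattern recurs. Under a non-idempotent t-norm, merging changes the degree, and a recurring pattern may carry new degrees. One can introduce a classical predicate for each relevant threshold, but the resulting ontology depends on the data and can be exponentially large or infinite.

We show that the classical picture nevertheless survives. Each rule may use its own monotone connective, provided that it is bounded by the minimum.

1. Degrees are computable from finitely many explicit expressions for weakly frontier-guarded, sticky and weakly acyclic rules (Corollary 4.7). This follows from a general transfer theorem.
2. Linear, sticky and Horn DL-Lite ontologies have computable first-order rewritings, and one rewriting serves all connectives (Theorem 5.1).
3. Frontier-guarded and warded ontologies have polynomial data complexity, counting operations on degrees as single steps (Corollary 6.3).
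4. In fuzzy DL-Lite, query answering is in AC⁰ for the Łukasiewicz t-norm and TC⁰-complete for the product, and consistency is decidable in polynomial time (Theorem 7.1).

The main step is to treat thresholds symbolically. We ask a classical reasoner whether some derivation avoids, in the sense of homeomorphic embedding, all derivations found so far. Kruskal's theorem makes this process terminate, and its output is valid for all connectives at once. That uniformity is needed even for a single t-norm: for frontier-guarded rules, we apply the result to auxiliary connectives that depend on the data.

**Organization.** Section 2 collects facts on connectives and terms, and Section 3 defines fuzzy existential rules. The transfer theorem is proved in Section 4. Rewritability and polynomial data complexity are the subjects of Sections 5 and 6. Section 7 applies the results to DL-Lite. Longer proofs are in the appendix.

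**Related work.** Rewriting for fuzzy DL-Lite with ungraded terminologies goes back to Straccia [21] and to Mailis and Turhan [19]. Reduction to classical reasoning through threshold predicates is established for finitely many truth values [5]. Handling an infinite chase is listed as an open question for a Łukasiewicz variant of Datalog± [16], whose existential quantifier differs from ours. Derivations of query answers also underlie work on provenance [6] and on small proofs [1] in description logics.

We borrow three ideas. Computing the basis of an upward closed set by repeated emptiness tests is due to van Leeuwen [18] and to Valk and Jantzen [22]; see [12] for general well-quasi-orders. Greedy evaluation of ground rules is due to Knuth [14]. Bounding the depth of the chase is a classical technique for guarded rules [7].

## 2 Preliminaries on Connectives and Terms

A *t-norm* is an associative, commutative and monotone operation on $[0,1]$ with unit $1$. The main examples are the Gödel t-norm $\min(a,b)$, the Łukasiewicz t-norm $\max(0,a+b-1)$, and the product. We use only two of their properties.

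**Definition 2.1.** A *conjunctor* is a monotone map $f\colon[0,1]^n\to[0,1]$, $n\ge0$, such that $f(a_1,\dots,a_n)\le a_i$ for all $i$.

Conjunctors include all constants (with $n=0$), all t-norms $\otimes$, and the maps $a\mapsto a\otimes d$. They are closed under composition.

Consider ground terms over a finite signature. *Embedding* is the least relation $\trianglelefteq$ such that $s\trianglelefteq\rho(t_1,\dots,t_n)$ whenever

- $s\trianglelefteq t_i$ for some $i$, or
- $s=\rho(s_1,\dots,s_n)$ with $s_i\trianglelefteq t_i$ for all $i$.

**Theorem 2.2** (Higman [13], Kruskal [15]). *Every infinite sequence $t_0,t_1,\dots$ of terms has indices $i<j$ with $t_i\trianglelefteq t_j$.*

If each symbol is interpreted by a conjunctor, then each term $t$ has a value $\mathrm{val}(t)$.

**Lemma 2.3.** *If $s\trianglelefteq t$, then $\mathrm{val}(s)\ge\mathrm{val}(t)$. Every nonempty set of terms has a member of maximal value.*

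*Proof.* The first claim follows by induction, using the bound in the first clause of embedding and monotonicity in the second. By Theorem 2.2, no infinite sequence of terms has strictly increasing values. ∎

A *ground program* is a finite set of rules $f(p_1,\dots,p_n)\to p$ over propositional atoms, where $f$ is a conjunctor. A valuation $F$ is a *model* if $F(p)\ge f(F(p_1),\dots,F(p_n))$ for each rule.

**Lemma 2.4** (Knuth [14]). *A ground program has a least model, computable with polynomially many evaluations of conjunctors and comparisons. Its atoms of positive value can be ordered so that each receives its value from a rule whose body atoms come earlier.*

*Proof.* Among the rules with settled body and unsettled head, repeatedly choose one of largest positive value and settle its head at that value. Give the remaining atoms value $0$. A newly enabled rule has value at most the one just settled, so the settled values never increase. Hence the result is a model. By induction along the order, it lies below every model. ∎

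## 3 Fuzzy Existential Rules

**Syntax.** Atoms are built from predicates, variables and constants. A *rule* $\rho$ has the form
$$f(B_1,\dots,B_n)\to\exists\bar z\,H,$$
where $f$ is a conjunctor and the *body* $B_1,\dots,B_n$ is a list of atoms. The variables $\bar z$ are those of the *head* atom $H$ that do not occur in the body. The other variables of $H$ form the *frontier*.

A *fact* is a rule with empty body and variable-free head; its conjunctor is its degree. A *database* $D$ is a finite set of facts with distinct heads, which we take to be nonempty. An *ontology* $\Sigma$ is a finite set of rules, and $K=\Sigma\cup D$ is a *knowledge base*.

A *query* has the form $q(\bar x)=\exists\bar y\,g(Q_1,\dots,Q_k)$, with a conjunctor $g$ and $k\ge1$ atoms containing all of $\bar x$. Substituting constants for $\bar x$ gives a *Boolean* query. The *shape* of a rule or query is the classical one obtained by replacing its conjunctor with conjunction.

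**Semantics.** An *interpretation* $I$ has a nonempty domain containing the constants in use, and gives a degree $I(\alpha)$ to each atom over that domain. It is a *model* of $K$ if, for every rule of $K$, every assignment $h$ of the body variables extends to an assignment $h'$ with
$$I(h'H)\ge f(I(hB_1),\dots,I(hB_n)).$$
For a Boolean query, put
$$I(q)=\sup_h g(I(hQ_1),\dots,I(hQ_k)),\qquad \deg(K,q)=\inf\{I(q)\mid I\text{ is a model of }K\}.$$
We also regard a database as an interpretation, with degree $0$ on absent atoms. Remark 4.3 treats the alternative reading of $\exists\bar z$ as a supremum.

**Rule classes.** All classes are defined on shapes, with bodies read as lists. A rule is *linear* if it has one body atom. It is *guarded* if some body atom contains all body variables, and *frontier-guarded* if the frontier is empty or contained in some body atom.

A *position* is an argument place of a predicate. The *affected* positions form the least set containing

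- the head positions of existential variables, and
- the head positions of frontier variables that occur in the body only at affected positions.

A body variable is *harmless* if it has a body occurrence at an unaffected position. A frontier variable is *dangerous* if it is not harmless. An ontology is *weakly frontier-guarded* if each rule with dangerous variables has a body atom containing them all. It is *warded* if this atom, the *ward*, can be chosen to share only harmless variables with the other body atoms. Rules without dangerous variables have no ward.

An ontology is *sticky* if some body variables of each rule can be declared sticky so that two conditions hold.

1. Every variable with two or more occurrences in the body is sticky.
2. Every sticky variable $x$ occurs in the head $H$. Moreover, every body atom in the ontology with the predicate of $H$ has a sticky variable at one of the positions of $x$ in $H$.

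These are the unmarked variables of [8].

A *Horn DL-Lite* ontology has two kinds of rules. *Role rules* have body $R(x,y)$ and head $S(x,y)$ or $S(y,x)$. *Concept rules* have body atoms of the forms $A(x)$, $R(x,y_i)$ and $R(y_i,x)$, with each $y_i$ occurring once. Their head is $A(x)$, $\exists z\,R(x,z)$ or $\exists z\,R(z,x)$. Both kinds are frontier-guarded.

We use the following published results. Classical entailment of Boolean conjunctive queries is decidable for weakly frontier-guarded rules, also with constants and empty bodies [3], for sticky rules [8], and for weakly acyclic rules [10]. The first class contains the linear, guarded, frontier-guarded and warded ontologies.

**Example 3.1.** Take the rule $A(x)\otimes d\to\exists z\,R(x,z)$ and the query $\exists y\,(A(x)\otimes R(x,y))$. The classical rewriting is just $A(x)$. The fuzzy degree is the maximum of $\exists y\,(A(x)\otimes R(x,y))$ and $A(x)\otimes A(x)\otimes d$, evaluated in the database. Neither the first expression nor the repeated atom can be dropped.

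## 4 Derivations and Finite Bases

We regard each rule of $K$, including each fact, as a function symbol whose arity is the length of its body. The symbol is interpreted by the conjunctor of the rule. A Boolean query $q$ contributes one further symbol.

**Definition 4.1.** *Derivations* $\delta$ and their *conclusions* $[\delta]$ are defined inductively. Let $\rho$ be a rule as in Section 3, and let $\delta_1,\dots,\delta_n$ be derivations with $[\delta_i]=hB_i$ for some assignment $h$, necessarily unique. Then $\delta=\rho(\delta_1,\dots,\delta_n)$ is a derivation with *premises* $\delta_i$. Its conclusion is $h'H$, where $h'$ extends $h$ by sending each existential variable $z$ to a new element, the *null* $\langle\delta,z\rangle$.

A *proof* of $q$ is a term $q(\delta_1,\dots,\delta_k)$ with $[\delta_i]=hQ_i$ for some $h$.

These notions depend only on shapes. By Lemma 2.3, we can define an interpretation $C$ on the constants and nulls by
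$$C(\alpha)=\max\{\mathrm{val}(\delta)\mid[\delta]=\alpha\},\qquad\max\emptyset=0.$$

**Lemma 4.2.** *The interpretation $C$ is a model of $K$, and*
$$\deg(K,q)=C(q)=\max\{\mathrm{val}(\pi)\mid\pi\text{ is a proof of }q\}.$$

*Proof.* If the body of $\rho$ has positive value under $h$, then so does every body atom. Choose derivations $\delta_i$ of the atoms $hB_i$ of maximal value. The conclusion of $\rho(\delta_1,\dots,\delta_n)$ is the required witness, so $C$ is a model. The same choice for the query atoms gives the second equality.

Let $I$ be any model. By induction on $\delta$, we define a map $\mu$ into $I$ that fixes constants and satisfies $I(\mu[\delta])\ge\mathrm{val}(\delta)$. The nulls in the conclusions of the premises already have images. We send the nulls $\langle\delta,z\rangle$ to the witnesses that $I$ provides for $\mu\circ h$. It follows that $I(q)\ge\mathrm{val}(\pi)$ for every proof $\pi$. ∎

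**Remark 4.3.** In [17, 20], $\exists\bar z\,H$ denotes a supremum that need not be attained. This gives the same degrees when all conjunctors are lower semicontinuous, as left-continuous t-norms are. Indeed, $C$ remains a model. In any other model, choosing witnesses to within $\varepsilon$ yields maps $\mu_\varepsilon$. Induction then shows $\liminf_{\varepsilon\to0}I(\mu_\varepsilon[\delta])\ge\mathrm{val}(\delta)$. The lower bound also holds if distinct constants may denote the same element.

**Definition 4.4.** A *basis* for $(K,q)$ is a finite set $\mathcal B$ of proofs of $q$ such that every proof of $q$ has a member of $\mathcal B$ embedded in it.

A classical ontology $\Sigma'$ *covers* $\Sigma$ if some arity-preserving map on predicates sends each rule of $\Sigma'$ to a rule of $\Sigma$. A class is *stable* if it is closed under covers.

A basis depends only on shapes. By Lemmas 2.3 and 4.2, it satisfies
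$$\deg(K,q)=\max_{\pi\in\mathcal B}\mathrm{val}(\pi)\tag{1}$$
for every choice of conjunctors and of degrees of the facts.

**Lemma 4.5.** *The weakly frontier-guarded, sticky and weakly acyclic ontologies form stable classes.*

*Proof.* By induction, affected positions of a cover project to affected positions. A copy of a harmless variable is therefore harmless, and guards lift to the cover. Declarations of sticky variables lift unchanged. A forbidden cycle in the dependency graph of the cover projects to a forbidden cycle. ∎

**Theorem 4.6** (Transfer). *Let $\mathcal C$ be a stable class with decidable classical query entailment. Given $K=\Sigma\cup D$ with the shape of $\Sigma$ in $\mathcal C$, and a Boolean query $q$, one can compute a basis for $(K,q)$.*

*Proof.* Given a finite set $\mathcal B$ of proofs, we first decide whether there is a proof into which no member of $\mathcal B$ embeds.

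Let $S$ be the set of subterms of members of $\mathcal B$, and put $\mathrm{tp}(t)=\{s\in S\mid s\trianglelefteq t\}$. Then $\mathrm{tp}(\rho(t_1,\dots,t_n))=\rho^S(\mathrm{tp}(t_1),\dots,\mathrm{tp}(t_n))$, where
$$\rho^S(\tau_1,\dots,\tau_n)=\bigcup_i\tau_i\ \cup\ \{\rho(s_1,\dots,s_n)\in S\mid s_i\in\tau_i\text{ for all }i\}.$$
Introduce a copy $P^\tau$ of each predicate $P$ for each $\tau\subseteq S$. Let $K^S$ consist of the classical rules
$$B_1^{\tau_1}\wedge\dots\wedge B_n^{\tau_n}\to\exists\bar z\,H^{\rho^S(\tau_1,\dots,\tau_n)}$$
for all $\rho\in K$ and $\tau_1,\dots,\tau_n\subseteq S$. It consists of a database and a cover of the shape of $\Sigma$, so its query entailment is decidable.

The atoms $[\delta]^{\mathrm{tp}(\delta)}$, for all derivations $\delta$, form a model of $K^S$. By the induction used in Lemma 4.2, this model maps homomorphically into every model of $K^S$. Hence $K^S$ entails $\exists\bar y\,(Q_1^{\tau_1}\wedge\dots\wedge Q_k^{\tau_k})$ exactly when there is a proof $q(\delta_1,\dots,\delta_k)$ with $\mathrm{tp}(\delta_i)=\tau_i$ for all $i$. It suffices to test the finitely many tuples with $q^S(\tau_1,\dots,\tau_k)\cap\mathcal B=\emptyset$.

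Now start from $\mathcal B=\emptyset$. While a proof avoiding $\mathcal B$ exists, find one by enumeration and add it. No proof in the resulting sequence embeds into a later one. By Theorem 2.2 the process stops, and $\mathcal B$ is then a basis. ∎

**Corollary 4.7.** *For weakly frontier-guarded, sticky and weakly acyclic ontologies, $\deg(K,q)$ is the maximum of a computable finite set of terms in the conjunctors and the degrees of the facts. In particular, it is computable if these degrees are rational and the conjunctors restrict to computable operations on the rationals.*

The bound in Definition 2.1 cannot simply be dropped.

**Proposition 4.8.** *If rule bodies may combine the minimum with the arithmetic mean, then $\deg(K,q)>\frac12$ is undecidable for guarded ontologies.*

## 5 First-Order Rewritability

From now on, input ontologies have nonempty bodies, and neither they nor the queries $q(\bar x)$ contain constants. We write $w\ge1$ for a bound on the arities and $p$ for the number of predicates in $\Sigma$ and $q$. Answer tuples $\bar a$ consist of constants of the database.

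**Theorem 5.1** (Rewritability). *Let $\Sigma$ be a linear, sticky or Horn DL-Lite ontology, and let $q(\bar x)$ be a query. From their shapes, one can compute queries $q_1,\dots,q_r$ whose conjunctors are composites of those of $\Sigma$ and $q$, such that*
$$\deg(\Sigma\cup D,q(\bar a))=\max_j D(q_j(\bar a))$$
*for all choices of conjunctors, all databases $D$ and all tuples $\bar a$.*

Here the answer tuple of $q_j$ may repeat variables, and $D(q_j(\bar a))=0$ if $\bar a$ does not fit it. The proof combines Theorem 4.6 with the following bound on the amount of data that an optimal proof needs.

**Lemma 5.2.** *For $\Sigma$ and $q$ as above, one can compute $m$ from their shapes such that, whenever $q(\bar a)$ has a proof from $\Sigma\cup D$, it has one of maximal value whose facts mention at most $m$ constants.*

*Proof of Theorem 5.1.* Let $D_m$ contain all facts over the constants $1,\dots,m$ and the given predicates. For each tuple $\bar c$ of these constants, compute a basis for $(\Sigma\cup D_m,q(\bar c))$. Read each member $\beta$ as a query $q_\beta$: the constants become variables, $\bar c$ is the answer tuple, the leaves are the atoms, and the rest of $\beta$ is the conjunctor.

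Suppose that an assignment $\theta$ with $\theta\bar c=\bar a$ gives $q_\beta$ a positive value in $D$. Then $\theta$ sends the leaves of $\beta$ to facts of $D$. Replacing each leaf by its image turns each subderivation $\delta$ into a derivation $\theta\delta$. Its conclusion is $\theta[\delta]$, where we put $\theta\langle\gamma,z\rangle=\langle\theta\gamma,z\rangle$. We thus obtain a proof of $q(\bar a)$ with the same value, so the degree is at least $D(q_\beta(\bar a))$.

Conversely, take an optimal proof from Lemma 5.2 and rename its constants injectively into $\{1,\dots,m\}$. Some basis member $\beta$ embeds into the result and hence uses only its leaves. Undoing the renaming gives an assignment for $q_\beta(\bar a)$ in $D$. By Lemma 2.3, its value is at least that of the optimal proof. ∎

## 6 Polynomial Data Complexity

We now reduce query answering to ground programs of polynomial size. Let $b$ bound the lengths of the rule bodies and of the query.

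**Frontier-guarded rules.** Replace each existential variable $z$ of a rule $\rho$ by a Skolem term $s_{\rho,z}(\bar u)$, where $\bar u$ is the frontier. Let $T_N$ be the set of terms of depth at most $N$ over these symbols and the constants of $D$, the latter having depth $0$. Let $G_N$ consist of $D$ and all instances of the Skolemized rules whose atoms are over $T_N$. Its least model $F_N$ is a finite interpretation with domain $T_N$.

**Theorem 6.1** (Bounded depth). *From the shapes of a frontier-guarded ontology $\Sigma$ and a query $q$, one can compute $N$ such that*
$$\deg(\Sigma\cup D,q(\bar a))=F_N(q(\bar a))$$
*for all choices of conjunctors, all databases $D$ and all tuples $\bar a$.*

The proof isolates the nulls attached to a small set of constants. Everything that a rule body matches elsewhere is absorbed into a new conjunctor. These conjunctors depend on the data and on $N$ itself. The argument is not circular because bases are independent of conjunctors.

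**Warded rules.** Here nulls can travel along arbitrarily long paths in the data. We instead retain a bounded number of checkpoints from the history of each atom.

Fix placeholders $*_1,\dots,*_w$. The *frame* $\varepsilon$ has level $0$ and no names. A *state* is a pair $s=(c,\alpha)$, where $c$ is a frame of level less than $b$, and $\alpha$ is an atom over constants of $D$, names of $c$ and placeholders. The state $s$ is itself a frame, one level above $c$. Its *names* are those of $c$, together with a new name $(s,j)$ for each $*_j$ in $\alpha$. We write $\hat s$ for $\alpha$ with each $*_j$ replaced by $(s,j)$.

The ground program $G$ has the states as atoms and three kinds of rules.

- **(G1)** For each fact $\alpha$, the rule $D(\alpha)\to(\varepsilon,\alpha)$.
- **(G2)** For each state $s$ of level less than $b$, the rule $s\to(s,\hat s)$, with the identity conjunctor.
- **(G3)** The rule $f(s_1,\dots,s_n)\to(c,\beta)$, whenever a rule $f(B_1,\dots,B_n)\to\exists\bar z\,H$ of $\Sigma$ and an assignment $h$ of its body variables satisfy the following conditions.
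  - Harmless variables are sent to constants.
  - If $B_i$ is the ward, then $s_i=(c,hB_i)$. If there is no ward, then $c=\varepsilon$.
  - Every other body atom satisfies $hB_j=\hat s_j$.
  - The atom $\beta$ is $hH$ with $\bar z$ replaced by distinct placeholders that are not values of frontier variables.

There are enough placeholders because $H$ has at most $w$ arguments. Let $F$ be the least model of $G$.

**Theorem 6.2.** *Let $\Sigma$ be warded and $q(\bar a)=\exists\bar y\,g(Q_1,\dots,Q_k)$. Then $\deg(\Sigma\cup D,q(\bar a))$ is the maximum of $g(F(s_1),\dots,F(s_k))$ over all states $s_1,\dots,s_k$ such that $\hat s_i=hQ_i$ for a common assignment $h$.*

**Corollary 6.3.** *For a fixed query and a fixed frontier-guarded or warded ontology, degrees can be computed in polynomial time, counting each evaluation of a conjunctor and each comparison as one step. For warded ontologies, this holds even with $\Sigma$ and $q$ in the input, provided that $w$ and $b$ are bounded.*

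*Proof.* For fixed $\Sigma$ and $N$, the program $G_N$ has polynomial size. If $D$ has $u$ constants, then $G$ has at most $b\,(p(u+bw)^w)^b$ states. Each rule of kind (G3) is determined by a rule of $\Sigma$ and at most $b+1$ states. Apply Lemma 2.4, and then evaluate the query. ∎

**Remark 6.4.** This is the cost model of [17]. For rational degrees, and conjunctors built from rational constants and the Gödel and Łukasiewicz t-norms, it gives polynomial time in the usual sense: all values have a common denominator of polynomial length. Under the product, non-linear recursion can produce numbers of exponential length, and we claim only the stated bound.

## 7 Fuzzy DL-Lite

Fix a continuous t-norm $\otimes$ with residuum $\Rightarrow$. In fuzzy DL-Lite$_R$ [20], a basic concept is a concept name or an expression $\exists R$, where $R$ is a possibly inverse role and $\exists R$ is read as a supremum. For basic concepts, a *positive* axiom $\langle B\sqsubseteq B',d\rangle$ requires $B(x)\otimes d\le B'(x)$. A *negative* axiom $\langle B\sqsubseteq\neg B',d\rangle$ requires $B(x)\otimes d\le(B'(x)\Rightarrow0)$. Role axioms are analogous. Assertions give lower bounds on degrees, and queries combine their atoms by $\otimes$.

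In the complexity bounds below, the degrees of axioms are rational. The degrees of assertions and the threshold are finite binary fractions and belong to the data.

**Theorem 7.1.** *For every continuous t-norm, consistency in fuzzy DL-Lite$_R$ and the degrees of query answers over consistent ontologies are given by computable first-order rewritings as in Theorem 5.1. Moreover, deciding whether an answer is entailed to at least a given degree is:*

1. *in $\mathrm{AC}^0$ in data complexity for the Łukasiewicz t-norm;*
2. *$\mathrm{TC}^0$-complete in data complexity for the product t-norm, under constant-depth reductions;*
3. *in polynomial time for both t-norms if only the query is fixed.*

*For both t-norms, consistency is decidable in time polynomial in the size of the whole ontology.*

*Proof.* By continuity, each positive axiom is a linear rule with conjunctor $a\mapsto a\otimes d$, and Remark 4.3 applies. An assertion about $\exists R$ becomes a fact about a new concept name $A_R$, with the rule $A_R(x)\to\exists z\,R(x,z)$.

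By residuation, a negative axiom says that $B(x)\otimes B'(x)\otimes d$ vanishes everywhere. By continuity, this means that a Boolean query with two atoms has value $0$. The same holds for negative role axioms.

If one of these queries has positive degree over the positive part, then the ontology is inconsistent. Otherwise, the model $C$ of Lemma 4.2 satisfies all negative axioms, so they do not affect degrees. Theorem 5.1 now supplies the rewritings.

A fixed rewriting is evaluated by a disjunction over polynomially many assignments, each requiring a fixed number of arithmetic operations. For the Łukasiewicz t-norm, after clearing the fixed denominators, these are additions, subtractions and comparisons, which are in $\mathrm{AC}^0$. The product also needs multiplication, which is in $\mathrm{TC}^0$ [23].

Linear ontologies are warded, so Corollary 6.3 applies with $w=2$ and bounded $b$. Here every rule of $G$ has at most one body atom. Each value under the product is therefore a product of at most $|G|$ input degrees, and has polynomial length. Together with Remark 6.4, this proves item 3 and the consistency bound.

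For hardness in item 2, we reduce from deciding $\sum_{i=1}^n u_i\ge k$, for bits $u_i$ and $k=\lceil n/2\rceil$. Put $e_i=i+2ni^2$. The differences $e_i-e_j$ for $i\ne j$ are nonzero and pairwise distinct: the residue modulo $2n$ determines $i-j$, after which the difference determines $i+j$. Let $r$ be the least power of two exceeding $n$, let $E=e_n$, and put
$$x=\sum_i u_i r^{e_i},\qquad y=\sum_j r^{E-e_j},\qquad z=kr^E+\sum_{i\ne j}u_i r^{E+e_i-e_j}.$$
These numbers have polynomial length, and each of their binary digits is a constant or some $u_i$. Moreover,
$$xy-z=\Bigl(\sum_i u_i-k\Bigr)r^E.$$
Assert $A(c)$ to degree $x/r^{E+1}$ and $B(c)$ to degree $y/r^{E+1}$. With no axioms, $A(c)\otimes B(c)$ has degree at least $z/r^{2E+2}$ exactly when $\sum_i u_i\ge k$. ∎

Thus the $\mathrm{AC}^0$ bound that [20] obtains for separate thresholds on atoms extends to degree queries under Łukasiewicz semantics, but fails for them under product semantics.

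## 8 Conclusions

We have shown that the main decidability, rewritability and tractability results for existential rules hold with arbitrary t-norms in rule bodies and queries. This settles conjunctive query answering in fuzzy DL-Lite for non-idempotent t-norms. The restriction to bodies matters: fuzzy $\mathcal{EL}$, which allows t-norms on the right of inclusions, is undecidable under Łukasiewicz semantics [4].

Several quantitative questions remain. Our use of Kruskal's theorem gives no useful bound on the size of rewritings or on the depth $N$. It would also be of interest to determine the bit complexity of guarded rules under the product, and to treat unattained suprema for t-norms that are not left-continuous.

## References

1. C. Alrabbaa, S. Borgwardt, P. Koopmann, A. Kovtunova. Explaining ontology-mediated query answers using proofs over universal models. arXiv:2208.14381, 2022.
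2. M. Arenas, G. Gottlob, A. Pieris. Expressive languages for querying the semantic web. *ACM Trans. Database Syst.* 43, 2018.
3. J.-F. Baget, M. Leclère, M.-L. Mugnier, E. Salvat. On rules with existential variables: walking the decidability line. *Artif. Intell.* 175, 2011.
4. S. Borgwardt, M. Cerami, R. Peñaloza. The complexity of fuzzy EL under the Łukasiewicz t-norm. *Int. J. Approx. Reason.* 91, 2017.
5. S. Borgwardt, T. Mailis, R. Peñaloza, A.-Y. Turhan. Answering fuzzy conjunctive queries over finitely valued fuzzy ontologies. *J. Data Semant.* 5, 2016.
6. C. Bourgaux, A. Ozaki, R. Peñaloza. Semiring provenance for lightweight description logics. arXiv:2310.16472.
7. A. Calì, G. Gottlob, T. Lukasiewicz. A general Datalog-based framework for tractable query answering over ontologies. *J. Web Semant.* 14, 2012.
8. A. Calì, G. Gottlob, A. Pieris. Towards more expressive ontology languages: the query answering problem. *Artif. Intell.* 193, 2012.
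9. D. Calvanese, G. De Giacomo, D. Lembo, M. Lenzerini, R. Rosati. Tractable reasoning and efficient query answering in description logics: the DL-Lite family. *J. Autom. Reason.* 39, 2007.
10. R. Fagin, P. Kolaitis, R. Miller, L. Popa. Data exchange: semantics and query answering. *Theor. Comput. Sci.* 336, 2005.
11. H. Gimbert, Y. Oualhadj. Probabilistic automata on finite words: decidable and undecidable problems. *ICALP*, 2010.
12. J. Goubault-Larrecq. On a generalization of a result by Valk and Jantzen. Research report, LSV, 2009.
13. G. Higman. Ordering by divisibility in abstract algebras. *Proc. London Math. Soc.* (3) 2, 1952.
14. D. Knuth. A generalization of Dijkstra's algorithm. *Inf. Process. Lett.* 6, 1977.
15. J. Kruskal. Well-quasi-ordering, the tree theorem, and Vazsonyi's conjecture. *Trans. Amer. Math. Soc.* 95, 1960.
16. M. Lanzinger, S. Sferrazza, G. Gottlob. MV-Datalog+-: effective rule-based reasoning with uncertain observations. arXiv:2202.01718, 2022.
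17. M. Lanzinger, S. Sferrazza, P. Wałęga, G. Gottlob. Fuzzy Datalog$^\exists$ over arbitrary t-norms. arXiv:2403.02933, 2024.
18. J. van Leeuwen. Effective constructions in well-partially-ordered free monoids. *Discrete Math.* 21, 1978.
19. T. Mailis, A.-Y. Turhan. Employing DL-Lite$_R$-reasoners for fuzzy query answering. *JIST*, 2014.
20. G. Pasi, R. Peñaloza. Answering fuzzy queries over fuzzy DL-Lite ontologies. *Theory Pract. Log. Program.* 23(3), 594–623, 2023.
21. U. Straccia. Towards top-k query answering in description logics: the case of DL-Lite. *JELIA*, 2006.
22. R. Valk, M. Jantzen. The residue of vector sets with applications to decidability problems in Petri nets. *Acta Inform.* 21, 1985.
23. H. Vollmer. *Introduction to Circuit Complexity*. Springer, 1999.

## A Appendix: Deferred Proofs

### Details for Section 4

*Proof of Proposition 4.8.* It is undecidable whether a probabilistic automaton with transition probabilities in $\{0,\frac12,1\}$ accepts some word with probability greater than $\frac12$ [11]. For each state $s$ and letter $a$, let $s',s''$ be the two equally likely successors, possibly equal. Take the guarded rules
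$$U(x)\to\exists z\,E_a(x,z),\qquad E_a(x,y)\to U(y),$$
$$\min\Bigl(E_a(x,y),\tfrac12\bigl(V_{s'}(x)+V_{s''}(x)\bigr)\Bigr)\to V_s(y).$$
Assert $U(c)$, and $V_s(c)$ for each accepting state $s$, to degree $1$.

The tree of words with root $c$ is a model if $U$ and the tree edges have degree $1$, other edges have degree $0$, and $V_s(a_1\cdots a_n)$ is the probability of accepting $a_n\cdots a_1$ from $s$. By induction on words, this tree maps into every model without decreasing degrees. For the initial state $s_0$, the degree of $\exists x\,V_{s_0}(x)$ is therefore the supremum of the acceptance probabilities. ∎

### Details for Section 5

*Proof of Lemma 5.2.* For linear rules, every derivation has one leaf, so $m=kw$ suffices. For the other classes, take an optimal proof $\pi=q(\delta_1,\dots,\delta_k)$. We claim that there is a set $S$ of at most $kw$ constants that contains

- all constants in $[\delta_1],\dots,[\delta_k]$, and
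- every constant assigned to a repeated body variable anywhere in $\delta_1,\dots,\delta_k$.

*Sticky rules.* The value of a sticky variable occurs in the conclusion of its rule application. If another rule is applied to that conclusion, the value is again assigned to a sticky variable. It therefore reaches some $[\delta_i]$, and the constants of these atoms suffice.

*Horn DL-Lite.* Let each constant own itself. Let the null created by a concept rule have the same owner as the value of $x$. By induction, each derivation $\delta$ is of one of two kinds:

- it consists of role rules applied to a single fact; or
- all arguments of $[\delta]$ have the same owner $a$, and no constant other than $a$ is a value of $x$ in a concept rule of $\delta$.

Indeed, role rules preserve both kinds. Every premise of a concept rule contains the value of $x$, so all premises of the second kind have its owner. Only the variable $x$ of a concept rule can be repeated. Hence the owners of the arguments of the $[\delta_i]$ suffice, and the claim follows.

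The *$S$-pattern* of a fact is obtained by replacing its arguments outside $S$ with a blank. For each pattern occurring in $D$, choose a fact of maximal degree. Replace each leaf of $\pi$ by the chosen fact with the same pattern.

By induction, each subderivation $\delta$ becomes a derivation $\delta^*$ with the following properties. Where $[\delta]$ has a member of $S$, so does $[\delta^*]$, and it is the same one. Where $[\delta]$ has a null $\langle\gamma,z\rangle$, the atom $[\delta^*]$ has $\langle\gamma^*,z\rangle$.

In the induction step, a repeated body variable had a null or a member of $S$ as its value, so its occurrences still agree. A variable occurring once imposes no condition. The head then inherits the two properties. The query atoms match for the same reason, with $\bar a$ unchanged.

The new proof has at least the old value and uses at most $p(kw+1)^w$ different facts. Thus $m=wp(kw+1)^w$ suffices. ∎

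### Details for Section 6

*Proof of Theorem 6.1.* Write $q$ for $q(\bar a)$.

**Soundness.** Fix a rule and values for its frontier in the model $C$ of Lemma 4.2. The possible positive body values are values of terms, so by Lemma 2.3 some assignment gives the largest body value. A witness for that assignment serves all the others. This interprets the Skolem symbols in $C$. Pulling degrees back along the evaluation map $T_N\to C$ gives a model of $G_N$. Hence $F_N(q)\le C(q)$ for every $N$.

**Local rules.** Let $X$ be a set of at most $w$ constants of $D$. Choose a rule $\rho$ of $\Sigma$, say $f(B_1,\dots,B_n)\to\exists\bar z\,H$, and a set $V$ of its body variables. Let $J$ index the body atoms containing a variable of $V$. Choose a map $\sigma$ into $X$ on those variables outside $V$ that occur in the frontier or in some $B_j$ with $j\in J$.

These choices define a *local rule* $\lambda=(X,\rho,V,\sigma)$ with body $(\sigma B_j)_{j\in J}$ and head $\exists\bar z\,\sigma H$. If its frontier is nonempty, then the guard of $\rho$ is indexed by $J$. So the set $\Lambda_X$ of local rules over $X$ is frontier-guarded. Up to renaming, its shape depends only on the shape of $\Sigma$ and on $|X|$.

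A *pattern* is a list of at most $b$ atoms over variables and $X$, read as the shape of a Boolean query. There are finitely many up to renaming. Use Theorem 4.6 to compute a basis for every pattern over every $\Lambda_X$. Let $N$ be the largest height of a term in these bases, where leaves have height $1$. Then $N$ depends only on the shapes of $\Sigma$ and $q$.

Having fixed $N$, put $F=F_N$. Equip $\lambda$ with the conjunctor
$$f_\lambda((a_j)_{j\in J})=\max_e f(c_1,\dots,c_n),\qquad c_j=\begin{cases}a_j&j\in J,\\F(eB_j)&j\notin J.\end{cases}$$
Here $e$ ranges over the extensions of $\sigma$ that assign elements of $T_N$ to all body variables outside $V$.

Translate local nulls into Skolem terms by a map $\nu$ that fixes constants. If $\delta$ ends in $\lambda$ with assignment $h$, put $\nu\langle\delta,z\rangle=s_{\rho,z}(\nu h\sigma\bar u)$, where $\bar u$ is the frontier of $\rho$. This term has depth at most the height of $\delta$. We have
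$$F(\nu[\delta])\ge\mathrm{val}(\delta)\quad\text{for local derivations }\delta\text{ of height at most }N.\tag{2}$$
To see this inductively, combine $\nu\circ h$ on $V$ with an assignment $e$ attaining the maximum in $f_\lambda$ at the values of the premises. This gives a rule of $G_N$ with head $\nu[\delta]$ and body value at least $\mathrm{val}(\delta)$.

**Gluing.** Define $M$ on the constants of $D$ and the nulls of all the $\Lambda_X$; different sets $X$ have disjoint nulls. On atoms without nulls, let $M$ agree with $F$. On any other atom, let $M$ be the largest value of a local derivation of that atom, or $0$ if there is none. An atom of positive degree that contains a null of $\Lambda_X$ thus has all its arguments among these nulls and $X$.

*Replacement claim.* For any list of at most $b$ atoms $\alpha_i$ of positive degree in $M$, there is a map $\mu$ into $T_N$ that fixes constants and satisfies $F(\mu\alpha_i)\ge M(\alpha_i)$.

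Atoms without nulls need no treatment, and each $X$ can be treated separately. Turn the atoms containing nulls of $\Lambda_X$ into a pattern by reading these nulls as variables. Optimal derivations $\delta_i$ of these atoms form a proof of the pattern. Some basis proof, with premises $\beta_i$, embeds into it. The query symbol occurs only at the root, so $\beta_i\trianglelefteq\delta_i$ for every $i$. Compose the assignment of the basis proof with $\nu$. Lemma 2.3 and (2) prove the claim.

**The interpretation $M$ is a model.** It satisfies $D$ because $F$ does. Suppose that $h$ gives the body of $\rho$ a value $c>0$ in $M$.

If $hH$ contains neither nulls nor existential variables, apply the claim to the whole body. We obtain a rule of $G_N$ with head $hH$ and body value at least $c$. Thus $M(hH)=F(hH)\ge c$.

Otherwise, we choose $X$ as follows. If some frontier value is a null, let $\Lambda_X$ be the system to which it belongs. Since the guard has positive degree, all frontier values are then in $X$ or are nulls of $\Lambda_X$. If all frontier values are constants, let $X$ be the set of these constants.

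Let $V$ be the set of body variables that $h$ sends to nulls of $\Lambda_X$. Every variable outside $V$ that occurs in the frontier or in an atom indexed by $J$ has its value in $X$. Restricting $h$ therefore gives $\sigma$, and hence a local rule $\lambda$.

Apply the claim to the atoms $hB_j$ with $j\notin J$. Since $\mu$ fixes constants, $e=\mu\circ h$ extends $\sigma$. This shows $f_\lambda((M(hB_j))_{j\in J})\ge c$. Now apply $\lambda$ to optimal derivations of the atoms $hB_j$ with $j\in J$. The conclusion is $h'H$ for an extension $h'$ of $h$, and it contains a null. Hence $M(h'H)\ge c$.

Finally, the claim applied to the query atoms gives $M(q)\le F(q)$. Therefore
$$\deg(K,q)\le M(q)\le F(q)\le C(q)=\deg(K,q).\qquad∎$$

*Proof of Theorem 6.2.*

**Soundness.** Let $I$ be a model. Process the states of positive value in the order of Lemma 2.4. Inspection of (G1)–(G3) shows inductively that the frame of each state, unless it is $\varepsilon$, is processed before that state. When processing $s$, we define a map $\mu$ into $I$ on its new names so that $I(\mu\hat s)\ge F(s)$. Constants are fixed.

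For (G1) and (G2) there are no new names, and the inequality is immediate. For (G3), the atoms $\mu\hat s_1,\dots,\mu\hat s_n$ match the rule body under a single assignment, because variables shared with the ward have constant values. Choose witnesses in $I$ for the existential variables. A placeholder in $\beta$ is either inherited from the ward or stands for one existential variable. Send its new name to the corresponding element of $I$. This gives the required inequality.

It follows that $I(q(\bar a))$ is at least the maximum in the theorem.

**Completeness.** By Lemma 4.2, it suffices to prove the following claim. For derivations $\delta_1,\dots,\delta_l$ of positive value, with $l\le b$, there are states $s_i$ and a map $\mu$ fixing constants such that
$$\hat s_i=\mu[\delta_i],\qquad F(s_i)\ge\mathrm{val}(\delta_i).$$
We use induction on the largest height of the $\delta_i$. In derivations, nulls occur only at affected positions, so harmless variables have constant values.

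Call the premise matched by the ward the *parent* of a derivation. The $\delta_i$ and their ancestors form a finite forest, in which equal terms are the same node. Each null in the conclusion of a node is created there or occurs in the conclusion of its parent. The nodes containing a given null therefore form a connected subtree.

Mark the $\delta_i$ and all nodes with at least two children. Each marked node on a branch is some $\delta_i$, or has a child off the branch that leads to one. These $\delta_i$ are distinct for distinct marked nodes on the branch. Since all leaves are marked, every node has fewer than $b$ marked proper ancestors.

Starting at the roots, we assign to each node $\delta$ a state $s(\delta)=(c,r_\delta[\delta])$ with $F(s(\delta))\ge\mathrm{val}(\delta)$. Here $c=s(\gamma)$ for the nearest marked proper ancestor $\gamma$, or $c=\varepsilon$ if there is none. The map $r_\delta$ fixes constants. It gives nulls shared with $[\gamma]$ the names they have in $\widehat{s(\gamma)}$, and sends the other nulls to placeholders.

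For a fact, use (G1). Otherwise, the premises other than the parent are at most $b$ in number and lower than the highest $\delta_i$. The induction hypothesis supplies states for them under one common map.

If $\delta$ has a parent $\delta'$, we also need a state for the ward. Use $s(\delta')$ when $\delta'$ is unmarked. When it is marked, use $(s(\delta'),\widehat{s(\delta')})$, whose value is at least $F(s(\delta'))$ by (G2).

The ward shares only harmless variables with the other atoms, so these states fit one assignment. Rule (G3) now yields $s(\delta)$. Connectedness ensures that nulls shared with $[\gamma]$ retain their names.

If two marked nodes contain a null, then so does their nearest common ancestor, which is also marked. Thus there is a marked node containing the null that is an ancestor of all the others. The name assigned there is retained in all of them. Taking this name as the image under $\mu$, and putting $s_i=s(\delta_i)$, proves the claim. ∎
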